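\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand\R{{\mathbb R}}
\newcommand\bu{\mathbf{u}}
\newcommand\bb{\mathbf{b}}
\newcommand\bs{\mathbf{s}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Global regularity of 3D axisymmetric Navier-Stokes models with strengthened convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the models of Hou, Liu and Wang, which are obtained from the axisymmetric Navier-Stokes equations with swirl by multiplying the convection terms by a constant $\eps$. We prove global well-posedness for large data for every $\eps>1$. This was previously known for $\frac{20}{19}\leq\eps<2$. Thus any strengthening of the convection, however small, prevents blow-up. The proof rests on a closed energy inequality for the pair $(|\partial_3|^{1/\eps}\frac{u^\theta}{r},\frac{\omega^\theta}{r})$, a fractional version of the pair introduced by Chen, Fang and Zhang. For $1<\eps<2$, the resulting bound is uniform in time.
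\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\bu=u^r\mathbf{e}_r+u^\theta\mathbf{e}_\theta+u^3\mathbf{e}_3$ be a divergence-free vector field on $\R^3$ whose cylindrical components depend only on $t$, $r=\sqrt{x_1^2+x_2^2}$ and $x_3$. With $\omega^\theta=\partial_3u^r-\partial_ru^3$, put
$$
\bb=u^r\mathbf{e}_r+u^3\mathbf{e}_3,\qquad U=\frac{u^r}{r},\qquad f=\frac{u^\theta}{r},\qquad \Gamma=\frac{\omega^\theta}{r}.
$$
We study the Cauchy problem for the system
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_tf+\eps\,\bb\cdot\nabla f-(\Delta+\frac2r\partial_r)f+2Uf=0,\\[1mm]
\partial_t\Gamma+\eps\,\bb\cdot\nabla\Gamma-(\Delta+\frac2r\partial_r)\Gamma-\partial_3(f^2)=0,\\[1mm]
\mathrm{div}\,\bb=0,\quad \mathrm{curl}\,\bb=r\Gamma\mathbf{e}_\theta,
\end{array}
\right.
\end{equation}
where the constant $\eps\geq0$ is the strength of the convection. For $\eps=1$, these are the axisymmetric Navier-Stokes equations in the variables of Hou and Li \cite{HouLi}. In terms of $\bb$ and $\bs=u^\theta\mathbf{e}_\theta$, the system (\ref{model}) reads
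\begin{equation}\label{vel}
\left\{
\begin{array}{l}
\partial_t\bb+\eps(\bb\cdot\nabla)\bb+(\bs\cdot\nabla)\bs-\Delta\bb+\nabla p=\mathbf{0},\quad \mathrm{div}\,\bb=0,\\[1mm]
\partial_t\bs+\eps(\bb\cdot\nabla)\bs+(2-\eps)(\bs\cdot\nabla)\bb-\Delta\bs=\mathbf{0},\\[1mm]
(\bb+\bs)|_{t=0}=\bu_0.
\end{array}
\right.
\end{equation}
For every $\eps$, it is invariant under the scaling $\bu\mapsto\lambda\bu(\lambda^2t,\lambda x)$. For $\eps<2$, it dissipates the energy $\|\bb\|_2^2+\frac1{2-\eps}\|\bs\|_2^2$, which is supercritical.

The family (\ref{model}) was designed to test whether convection counteracts vortex stretching. Hou and Lei \cite{HouLei} proposed the case $\eps=0$ and gave numerical evidence of blow-up. The analogous parameter in the Constantin-Lax-Majda and De Gregorio equations is due to Okamoto, Sakajo and Wunsch \cite{OSW}. Hou, Jin and Liu \cite{HJL} studied the inviscid family numerically, and Hou and Wang \cite{HouWang} proved blow-up for a one-dimensional reduction with weakened convection.

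In the opposite direction, Hou, Liu and Wang \cite{HLW} introduced the viscous family (\ref{model}) for $0\leq\eps<2$. They found a maximum principle for $r^{2/\eps}f$ when $\eps\geq1$, and proved global regularity when
$$
\frac{20}{19}\leq\eps<2.
$$
This leaves a gap between their theorem and the Navier-Stokes equations. As far as we know, the global regularity problem for $1<\eps<\frac{20}{19}$ has remained open.

For $\eps=1$, flows without swirl are globally regular by Ladyzhenskaya \cite{Lady} and Ukhovskii and Yudovich \cite{UY}. With swirl, Chen, Fang and Zhang \cite{CFZ} found a closed energy inequality for the pair $(\frac{\omega^r}{r},\frac{\omega^\theta}{r})=(-\partial_3f,\Gamma)$. It shows that a bound $|ru^\theta|\leq Cr^\alpha$ with any $\alpha>0$ implies regularity. Using the same pair, Lei and Zhang \cite{LZ}, Wei \cite{Wei} and Palasek \cite{Palasek} replaced $r^\alpha$ by negative powers of $|\ln r|$. These criteria are conditional, and they use a cancellation which holds only for $\eps=1$.

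Our main result closes the gap left in \cite{HLW}.

\begin{thm}\label{thm1}
Let $\eps>1$, and let $\bu_0\in H^2(\R^3)$ be axisymmetric and divergence-free. If $\eps<2$, assume also that $r^{\frac2\eps-1}u_0^\theta\in L^\infty(\R^3)$. Then the system (\ref{vel}), equivalently (\ref{model}), has a unique global solution
$$
\bu\in C([0,\infty);H^2(\R^3))\cap L^2_{loc}([0,\infty);H^3(\R^3)),
$$
and $\bu$ is smooth in $(0,\infty)\times\R^3$.
\end{thm}

No smallness is assumed. Throughout the paper, we write
$$
\beta=\frac1\eps,\qquad \Lambda=|\partial_3|,\qquad \Phi=\Lambda^\beta f.
$$
When the energy is positive definite, we also get a bound for all times.

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, let $1<\eps<2$ and $K=\|r^{2\beta-1}u_0^\theta\|_\infty$. There is a constant $C$, depending only on $\eps$, such that for all $t\geq0$,
\begin{equation}\label{unif}
\begin{split}
\|\Gamma(t)\|_2^2+K\|\Phi(t)\|_2^2&+\int_0^t\big(\|\nabla\Gamma\|_2^2+K\|\nabla\Phi\|_2^2\big)\,d\tau\\
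&\leq\|\Gamma_0\|_2^2+K\|\Phi_0\|_2^2+CK^{\frac2{1-\beta}}\|\bu_0\|_2^2.
\end{split}
\end{equation}
Moreover, $\|\Gamma(t)\|_2+\|\Phi(t)\|_2\to0$ as $t\to\infty$.
\end{thm}

Let us explain the proof. The maximum principle gives $|ru^\theta|\leq Kr^{2-2\beta}$, which is a bound of the type required in \cite{CFZ}. The strength of the pair in \cite{CFZ} is that each nonlinear term in its energy identity carries an undifferentiated factor of the swirl, so that Hardy's inequality applies. This property is lost when $\eps\neq1$. Indeed, $J=\partial_3f$ satisfies
$$
\partial_tJ+\eps\,\bb\cdot\nabla J-(\Delta+\tfrac2r\partial_r)J
=2(\eps-1)UJ+\eps r\partial_rU\,J-(\eps r\partial_rf+2f)\partial_3U.
$$
The new term $2(\eps-1)UJ$ contains the strain $U$ with no derivative. Near the axis, this strain can be very large while $\nabla U$ is small.

The remedy is to change the order of the derivative. If $U$ is constant and diffusion is ignored, then the amplitude of $f$ is multiplied by $e^{-2Ut}$ and its axial frequencies by $e^{2\eps Ut}$. So $\Lambda^\sigma f$ is purely transported exactly when $\sigma=\frac1\eps$. In Lemma \ref{lemid}, we show that this cancellation survives for a general field $\bb$: the energy identity for $\Phi$ involves only differences and derivatives of $U$. It leads to the key inequality
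\begin{equation}\label{key}
\Big|\int_{\R^3}(\bb\cdot\nabla f+2\beta Uf)\,\Lambda^{2\beta}f\,dx\Big|\leq C\|r^{2\beta}f\|_\infty\|U\|_{H^{1+\beta}}\|\Phi\|_{H^1},
\end{equation}
valid for $\frac12\leq\beta<1$. The price is that $\Phi$ controls less than one derivative of $f$, while the source of $\Gamma$ is $\partial_3(f^2)$. We move the missing $1-\beta$ derivatives onto $\Gamma$. Hardy's inequality leaves enough room for this for every $\beta<1$.

\begin{rem}
The Navier-Stokes case $\eps=1$ is not covered. Our estimates use Hardy's inequality with the weight $r^{-\beta}$, which is false for $\beta=1$.
\end{rem}

\begin{rem}
The maximum principle and the energy law are taken from \cite{HLW}. The plan of pairing $\Gamma$ with an axial derivative of $f$, bounding $U$ by $\Gamma$, and absorbing the swirl by Hardy's inequality is that of \cite{CFZ}. The new ingredients are the unknown $\Lambda^{1/\eps}f$ and the inequality (\ref{key}). We do not rely on the theorem of \cite{HLW}.
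\end{rem}

Section \ref{S2} contains the auxiliary inequalities, the maximum principle and a continuation criterion. We prove (\ref{key}) in Section \ref{S3}, and the two theorems in Section \ref{S4}.\\

\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, so that $dx=2\pi r\,dr\,dx_3$ for axisymmetric integrands. The spaces $H^\sigma$ and $\dot H^\sigma$ are taken on $\R^3$, and $H^\infty=\bigcap_kH^k$. For functions of $x_3$ alone, or for a fixed $r$, $|\cdot|_q$ is the norm of $L^q(\R)$ in the variable $x_3$. Unless stated otherwise, $C$ depends only on $\eps$.

\section{Preliminaries}\label{S2}

The first lemma is the fractional Hardy inequality in $\R^2$ (see \cite{Herbst}), applied in each plane $x_3=\mathrm{const}$. Its interpolated form is a case of the Sobolev-Hardy inequality used in \cite{CFZ}.

\begin{lem}\label{hardy}
For $0\leq\sigma<1$ and $g\in H^1$, we have $\|r^{-\sigma}g\|_2\leq C_\sigma\|g\|_{\dot H^\sigma}$.
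\end{lem}

Let $\bu$ be axisymmetric, and write $x=(x',x_3)$. Since $\omega^3=2f+r\partial_rf$ and $\partial_3u^3=-2U-r\partial_rU$, we have
$$
f(x)=\int_0^1\tau\,\omega^3(\tau x',x_3)\,d\tau,\qquad
U(x)=-\int_0^1\tau\,(\partial_3u^3)(\tau x',x_3)\,d\tau.
$$
By Minkowski's inequality, $\|f\|_{H^k}+\|U\|_{H^k}\leq C_k\|\nabla\bu\|_{H^k}$. The first formula, applied to $\mathrm{curl}\,\bu$, gives $\|\Gamma\|_{H^k}\leq C_k\|\nabla^2\bu\|_{H^k}$. We also need the following bounds, for which we refer to \cite[Section 2]{CFZ} and \cite[Lemma 2.1]{Wei}.

\begin{lem}\label{BS}
If $\bu\in H^\infty$ is axisymmetric and divergence-free, then
$$
\|\nabla U\|_2\leq C\|\Gamma\|_2,\qquad\|\nabla^2U\|_2\leq C\|\partial_3\Gamma\|_2.
$$
In particular, $\|U\|_6\leq C\|\Gamma\|_2$ and $\|U\|_\infty\leq C\|\Gamma\|_{H^1}$.
\end{lem}

Next, we recall the standard formulas for $\Lambda$ on the line (see \cite{DPV}). For $0<\beta<1$, there is $c_\beta>0$ such that the kernel $k(h)=c_\beta|h|^{-1-2\beta}$ satisfies
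\begin{gather}
\int_\R\Lambda^\beta g_1\,\Lambda^\beta g_2\,dz=\iint_{\R^2}\big(g_1(z)-g_1(z')\big)\big(g_2(z)-g_2(z')\big)k(z-z')\,dz\,dz',\label{gag}\\
\Lambda^{2\beta}g(z)=2\,\mathrm{p.v.}\!\int_\R\big(g(z)-g(z')\big)k(z-z')\,dz'.\label{pv}
\end{gather}

\begin{lem}\label{oned}
Let $0<\beta<1$, let $g\in H^\infty(\R)$, and set
$$
G(z)=\int_\R|g(z)-g(z')|^2k(z-z')\,dz'.
$$
Then
\begin{equation}\label{onedest}
|\Lambda^\beta(g^2)|_2\leq2|g|_\infty|\Lambda^\beta g|_2,\qquad |G|_2\leq C|g|_\infty|\Lambda^{2\beta}g|_2.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from (\ref{gag}). From (\ref{pv}), we get the pointwise identity of C\'ordoba and C\'ordoba \cite{CC},
$$
2G=2g\Lambda^{2\beta}g-\Lambda^{2\beta}(g^2).
$$
The second bound then follows from the product estimate $|\Lambda^{2\beta}(g^2)|_2\leq C|g|_\infty|\Lambda^{2\beta}g|_2$, see \cite[Corollary 2.54]{BCD}.
\end{proof}

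We turn to the solutions. The system (\ref{vel}) is a semilinear parabolic system for $(\bb,\bs)$, with nonlinear terms of the same form as in the Navier-Stokes equations. The usual fixed point argument gives a unique maximal solution in $C([0,T^*);H^2)\cap L^2_{loc}([0,T^*);H^3)$. It belongs to $C^\infty((0,T^*);H^k)$ for all $k$, and its $H^2$ norm is unbounded if $T^*<\infty$.

The system is invariant under rotations about the axis. It is also invariant under $(\bb,\bs)\mapsto(R\bb\circ R,-R\bs\circ R)$, where $R$ is the reflection in a plane containing the axis. By uniqueness, $\bb$ and $\bs$ keep the form described in the introduction. They are orthogonal in each $H^k$.

From now on, $\bu=\bb+\bs$ denotes this solution. It satisfies
\begin{equation}\label{energy}
\begin{split}
\frac12\frac d{dt}\|\bb\|_2^2+\|\nabla\bb\|_2^2&=\int_{\R^3}U(u^\theta)^2\,dx,\\
\frac12\frac d{dt}\|\bs\|_2^2+\|\nabla\bs\|_2^2&=(\eps-2)\int_{\R^3}U(u^\theta)^2\,dx.
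\end{split}
\end{equation}
The $L^q$ estimate for the equation
$$
\partial_tu^\theta+\eps\,\bb\cdot\nabla u^\theta-(\Delta-r^{-2})u^\theta=(\eps-2)Uu^\theta
$$
gives
\begin{equation}\label{Lq}
\|u^\theta(t)\|_q\leq\|u_0^\theta\|_q\exp\Big(|\eps-2|\int_0^t\|U\|_\infty\,d\tau\Big),\qquad2\leq q\leq\infty.
\end{equation}

The next lemma is the maximum principle of \cite{HLW}. We prove it in the form that we need.

\begin{lem}\label{maxp}
Under the assumptions of Theorem \ref{thm1}, set $\Theta=r^{2\beta}f$.
\begin{enumerate}
\item[i)] If $1<\eps\leq2$, then $\|\Theta(t)\|_\infty\leq\|\Theta_0\|_\infty$ on $[0,T^*)$.
\item[ii)] If $\eps>2$ and $0<t_0<T^*$, then $\|\Theta(t)\|_q\leq\|\Theta(t_0)\|_q<\infty$ on $[t_0,T^*)$ for $q=3$ and $q=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\eps\,\bb\cdot\nabla r^{2\beta}=2Ur^{2\beta}$, we have $\mathcal L\Theta=0$ for $r>0$, where
$$
\mathcal L=\partial_t+\eps\,\bb\cdot\nabla-\Delta-\frac{2-4\beta}{r}\partial_r+\frac{4\beta(1-\beta)}{r^2}.
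$$
Put $t_0=0$ in case i), and fix $T\in(t_0,T^*)$. On $[t_0,T]\times\R^3$, the function $\Theta$ is continuous, vanishes on the axis, and is $O(1+r)$. In case i), this follows from $\Theta=r^{2\beta-1}u^\theta$. In case ii), it follows from the smoothness of $f$ and $|\Theta|\leq|f|+|u^\theta|$, which also shows that $\Theta(t)\in L^3\cap L^\infty$.

As $\bb$ is bounded on $[t_0,T]\times\R^3$, the function $\psi=e^{\lambda t}(1+|x|^2)$ satisfies $\mathcal L\psi>0$ for large $\lambda$. Let $\eta>0$. If $\pm\Theta-\|\Theta(t_0)\|_\infty-\eta\psi$ were positive somewhere, it would attain a positive maximum at a point with $r>0$ and $t>t_0$. This is impossible, because the zero order coefficient of $\mathcal L$ is positive. Letting $\eta\to0$ proves the $L^\infty$ bounds.

For $q=3$, multiply $\mathcal L\Theta=0$ by $|\Theta|\Theta$ and integrate. Near the axis, $\Theta=O(r^{2\beta})$ and $\nabla\Theta=O(r^{2\beta-1})$. So all the terms are integrable and there is no contribution from the axis. The first order terms integrate to zero, and we get $\frac d{dt}\|\Theta\|_3^3\leq0$.
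\end{proof}

\begin{lem}\label{cont}
If $T^*<\infty$, then $\int_0^{T^*}\|U\|_\infty\,dt=\infty$.
\end{lem}

\begin{proof}
Suppose that the integral is finite. By (\ref{Lq}), $u^\theta$ is bounded in $L^2\cap L^\infty$ on $[0,T^*)$. By (\ref{energy}), $\bu\in L^\infty(0,T^*;L^2)\cap L^2(0,T^*;H^1)$. We have
$$
\partial_t\omega^\theta+\eps\,\bb\cdot\nabla\omega^\theta-(\Delta-r^{-2})\omega^\theta=\eps U\omega^\theta+\partial_3(u^\theta f),
$$
and hence
$$
\frac d{dt}\|\omega^\theta\|_2^2\leq2\eps\|U\|_\infty\|\omega^\theta\|_2^2+C\|u^\theta\|_\infty^2\|\nabla\bu\|_2^2.
$$
Thus $\|\nabla\bb\|_2=\|\omega^\theta\|_2$ is bounded, and so is $\|\bu\|_6$. The standard $H^1$ and $H^2$ estimates for (\ref{vel}) are
\begin{align*}
\frac d{dt}\|\nabla\bu\|_2^2+\|\Delta\bu\|_2^2&\leq C\|\bu\|_6^4\|\nabla\bu\|_2^2,\\
\frac d{dt}\|\Delta\bu\|_2^2&\leq C\|\bu\|_\infty^2\|\Delta\bu\|_2^2.
\end{align*}
The first gives $\bu\in L^2(0,T^*;H^2)\subset L^2(0,T^*;L^\infty)$. The second then bounds $\bu$ in $H^2$, a contradiction.
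\end{proof}

\section{Proof of the key inequality}\label{S3}

In this section, $\frac12\leq\beta<1$, and $\bu\in H^\infty$ is any axisymmetric divergence-free field. For a function $F(r,x_3)$ and $z,z'\in\R$, we define
\begin{gather*}
[F]=F(r,z)-F(r,z'),\qquad\overline F=\frac{F(r,z)+F(r,z')}2,\\
\langle F\rangle=\int_0^1F\big(r,z'+\tau(z-z')\big)\,d\tau.
\end{gather*}
These operations commute with $\partial_r$ and with multiplication by $r$. We also have $[F_1F_2]=\overline{F_1}[F_2]+[F_1]\overline{F_2}$. With the measure
$$
d\mu=2\pi k(z-z')\,r\,dr\,dz\,dz',
$$
formula (\ref{gag}) gives
\begin{equation}\label{defI}
I:=\int_{\R^3}(\bb\cdot\nabla f+2\beta Uf)\,\Lambda^{2\beta}f\,dx=\int[\,\bb\cdot\nabla f+2\beta Uf\,]\,[f]\,d\mu.
\end{equation}

\begin{lem}\label{lemid}
We have $I=I_1+I_2+I_3$, where
\begin{align*}
I_1&=(1+2\beta)\int\big(\overline U-\langle U\rangle\big)[f]^2\,d\mu,\\
I_2&=\frac12\int\big(\,\overline{r\partial_rU}-(1+2\beta)\langle r\partial_rU\rangle\big)[f]^2\,d\mu,\\
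I_3&=-\int\overline f\,\Big(r[\partial_rU][f]+r[U][\partial_rf]+(2-2\beta)[U][f]\Big)\,d\mu.
\end{align*}
\end{lem}

\begin{proof}
Since $u^r=rU$, we can write
\begin{equation}\label{split}
\begin{split}
[\,\bb\cdot\nabla f+2\beta Uf\,]={}&r\overline U\partial_r[f]+\big(u^3(r,z)\partial_z+u^3(r,z')\partial_{z'}\big)[f]\\
&+2\beta\overline U[f]+[U]\big(r\partial_r\overline f+2\beta\overline f\,\big).
\end{split}
\end{equation}
The functions $U$, $f$, $rU$, $rf$, $r\partial_rU$ and $r\partial_rf$ are bounded. Also, $[F]\in L^2(d\mu)$ for every $F\in H^1$. So each of the four terms in (\ref{split}), multiplied by $[f]$, is in $L^1(d\mu)$.

Set $W=2U+r\partial_rU=-\partial_3u^3$. For the first term, integration by parts in $r$ gives
\begin{equation}\label{rad}
\int r\overline U\,\partial_r[f]\,[f]\,d\mu=-\frac12\int\overline W[f]^2\,d\mu.
\end{equation}
For the second term, we integrate by parts in $(z,z')$ on the set $|z-z'|>\eta$. The boundary term is bounded by the integral of $|[u^3]|\,[f]^2k$ over $|z-z'|=\eta$, which is $O(\eta^{2-2\beta})$. Since
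$$
k'(h)=-(1+2\beta)\frac{k(h)}h,\qquad\frac{[u^3]}{z-z'}=-\langle W\rangle,
$$
letting $\eta\to0$ gives
\begin{equation}\label{ax}
\begin{split}
\int\big(u^3(r,z)\partial_z&+u^3(r,z')\partial_{z'}\big)[f]\,[f]\,d\mu\\
&=\frac12\int\big(2\overline W-(1+2\beta)\langle W\rangle\big)[f]^2\,d\mu.
\end{split}
\end{equation}
By (\ref{rad}) and (\ref{ax}), the first three terms of (\ref{split}) contribute
$$
\frac12\int\big(\overline W+4\beta\overline U-(1+2\beta)\langle W\rangle\big)[f]^2\,d\mu=I_1+I_2.
$$
Finally, integration by parts in $r$ yields
$$
\int[U][f]\,r\partial_r\overline f\,d\mu=-\int\overline f\,\Big(2[U][f]+r\partial_r\big([U][f]\big)\Big)\,d\mu.
$$
So the last term of (\ref{split}) contributes $I_3$.
\end{proof}

The coefficients of $\overline U$ and $\langle U\rangle$ in $I_1$ are opposite. This is where the choice $\Phi=\Lambda^{1/\eps}f$ is used.

\begin{lem}\label{lemkey}
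If $|f|\leq r^{-2\beta}$, then
\begin{gather}
|I|\leq C\|U\|_{H^{1+\beta}}\|\Phi\|_{H^1},\label{estI}\\
\Big|\int_{\R^3}\partial_3(f^2)\,\Gamma\,dx\Big|\leq C\|\Phi\|_{H^\beta}\|\nabla\Gamma\|_2.\label{estS}
\end{gather}
\end{lem}

\begin{proof}
We apply Lemma \ref{hardy} with $\sigma=\beta$ and $\sigma=2\beta-1$. Both lie in $[0,1)$.

\textbf{Estimate of $I_1$.} Fix $r$ and $h=z-z'$. As a function of $z'$, the quantity $\overline U-\langle U\rangle$ is obtained from $U(r,\cdot)$ by the Fourier multiplier
$$
\frac{1+e^{ih\xi}}2-\frac{e^{ih\xi}-1}{ih\xi}.
$$
This multiplier is bounded by $C\min\{1,|h\xi|\}$. By Plancherel's theorem,
$$
\iint_{\R^2}\big|\overline U-\langle U\rangle\big|^2k(z-z')\,dz\,dz'\leq C|\Lambda^\beta U|_2^2.
$$
We bound one factor $[f]$ by $2r^{-2\beta}$ and apply the Cauchy-Schwarz inequality to the rest. This gives
\begin{equation}\label{I1}
\begin{split}
|I_1|&\leq C\int_0^\infty r^{-2\beta}|\Lambda^\beta U|_2|\Phi|_2\,r\,dr\\
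&\leq C\|r^{-\beta}\Lambda^\beta U\|_2\|r^{-\beta}\Phi\|_2\leq C\|U\|_{H^{2\beta}}\|\Phi\|_{H^\beta}.
\end{split}
\end{equation}

\textbf{Estimate of $I_2$.} Let $\mathcal M$ be the uncentered Hardy-Littlewood maximal operator in $x_3$. Then $|F(r,z)|$ and $|\langle F\rangle|$ are both at most $\mathcal MF(r,z)$. Let $G(r,\cdot)$ be the function of Lemma \ref{oned} for $g=f(r,\cdot)$. Using the symmetry in $(z,z')$, the $L^2$ boundedness of $\mathcal M$ and (\ref{onedest}), we get
\begin{equation}\label{I2}
\begin{split}
|I_2|&\leq C\int_0^\infty|\mathcal M(r\partial_rU)|_2|G|_2\,r\,dr\\
&\leq C\int_0^\infty r^{1-2\beta}|\partial_rU|_2|\Lambda^{2\beta}f|_2\,r\,dr\\
&\leq C\|r^{1-2\beta}\nabla U\|_2\|\Lambda^\beta\Phi\|_2\leq C\|U\|_{H^{2\beta}}\|\Phi\|_{H^\beta}.
\end{split}
\end{equation}

\textbf{Estimate of $I_3$.} From $|\overline f|\leq r^{-2\beta}$, the Cauchy-Schwarz inequality and (\ref{gag}), we obtain
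\begin{equation}\label{I3}
\begin{split}
|I_3|\leq{}&C\|\partial_r\Lambda^\beta U\|_2\|r^{1-2\beta}\Phi\|_2+C\|r^{1-2\beta}\Lambda^\beta U\|_2\|\partial_r\Phi\|_2\\
&+C\|r^{-\beta}\Lambda^\beta U\|_2\|r^{-\beta}\Phi\|_2\\
\leq{}&C\|U\|_{H^{1+\beta}}\|\Phi\|_{H^{2\beta-1}}+C\|U\|_{H^{3\beta-1}}\|\Phi\|_{H^1}+C\|U\|_{H^{2\beta}}\|\Phi\|_{H^\beta}.
\end{split}
\end{equation}
Since $2\beta\leq1+\beta$ and $3\beta-1\leq1+\beta$, the bounds (\ref{I1})--(\ref{I3}) imply (\ref{estI}).

\textbf{Estimate of the source.} By Plancherel's theorem in $x_3$ and (\ref{onedest}),
\begin{align*}
\Big|\int_{\R^3}\partial_3(f^2)\,\Gamma\,dx\Big|&\leq2\pi\int_0^\infty|\Lambda^\beta(f^2)|_2|\Lambda^{1-\beta}\Gamma|_2\,r\,dr\\
&\leq C\|r^{-\beta}\Phi\|_2\|r^{-\beta}\Lambda^{1-\beta}\Gamma\|_2\\
&\leq C\|\Phi\|_{H^\beta}\|\Lambda^{1-\beta}\Gamma\|_{\dot H^\beta}.
\end{align*}
The last norm is at most $\|\nabla\Gamma\|_2$, which proves (\ref{estS}).
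\end{proof}

The inequality (\ref{key}) follows from (\ref{estI}), because both sides are homogeneous of degree two in $f$.

\section{Global well-posedness}\label{S4}

For an axisymmetric $g\in H^\infty$, we have
\begin{equation}\label{diss}
-\int_{\R^3}g\,(\Delta+\tfrac2r\partial_r)g\,dx=\|\nabla g\|_2^2+2\pi\int_\R g(0,x_3)^2\,dx_3\geq\|\nabla g\|_2^2.
\end{equation}

\begin{lem}\label{closed}
Let $1<\eps\leq2$ and $\|r^{2\beta-1}u_0^\theta\|_\infty\leq1$. Set
$$
E=\|\Phi\|_2^2+\|\Gamma\|_2^2,\qquad D=\|\nabla\Phi\|_2^2+\|\nabla\Gamma\|_2^2,\qquad N=\|\nabla\bu\|_2^2.
$$
Then, on $(0,T^*)$,
\begin{equation}\label{ode}
\frac{dE}{dt}+D\leq CN,\qquad E\leq C(D+N).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{maxp}, $|f|\leq r^{-2\beta}$. Multiply the first equation of (\ref{model}) by $\Lambda^{2\beta}f$ and the second by $\Gamma$, and integrate. The operator $\Lambda^\beta$ commutes with $\Delta+\frac2r\partial_r$, and
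$$
\eps\,\bb\cdot\nabla f+2Uf=\eps(\bb\cdot\nabla f+2\beta Uf).
$$
By $\mathrm{div}\,\bb=0$, (\ref{diss}) and Lemma \ref{lemkey}, we get
\begin{equation}\label{pair}
\begin{split}
\frac12\frac{dE}{dt}+D&\leq-\eps I+\int_{\R^3}\partial_3(f^2)\,\Gamma\,dx\\
&\leq C\|U\|_{H^{1+\beta}}\|\Phi\|_{H^1}+C\|\Phi\|_{H^\beta}\|\nabla\Gamma\|_2.
\end{split}
\end{equation}
Put $X=N+E$. Lemma \ref{BS} and $\|U\|_2\leq C\|\nabla\bu\|_2$ give $\|U\|_{H^1}^2\leq CX$ and $\|U\|_{H^2}^2\leq C(X+D)$. By interpolation,
$$
\|U\|_{H^{1+\beta}}+\|\Phi\|_{H^\beta}\leq CX^{\frac{1-\beta}2}(X+D)^{\frac\beta2}.
$$
Since $\beta<1$, (\ref{pair}) and Young's inequality yield
\begin{equation}\label{lin}
\frac12\frac{dE}{dt}+D\leq CX^{\frac{1-\beta}2}(X+D)^{\frac{1+\beta}2}\leq\frac14D+C(N+E).
\end{equation}

It remains to absorb $E$. Interpolation in $x_3$ gives
$$
\|\Phi\|_2\leq\|f\|_2^{\frac1{1+\beta}}\|\partial_3\Phi\|_2^{\frac\beta{1+\beta}},
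$$
and $\|f\|_2^2\leq CN$. For $\rho>0$, we split the integral of $\Gamma^2$ at $r=\rho$ and use Lemma \ref{hardy} with $\sigma=\frac12$:
$$
\|\Gamma\|_2^2\leq\rho^{-2}\|\omega^\theta\|_2^2+\rho\|r^{-\frac12}\Gamma\|_2^2\leq C\rho^{-2}N+C\rho\|\Gamma\|_2\|\nabla\Gamma\|_2.
$$
Hence $\|\Gamma\|_2^2\leq C\rho^{-2}N+C\rho^2D$. Altogether, $E\leq\eta D+C_\eta N$ for every $\eta>0$. Inserting this in (\ref{lin}) with $\eta$ small proves (\ref{ode}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}

Assume that $T^*<\infty$. We shall show that $\Gamma\in L^2(t_0,T^*;H^1)$ for some $t_0<T^*$. By Lemma \ref{BS}, this gives $U\in L^2(t_0,T^*;L^\infty)$. As $\bu\in L^2(0,t_0;H^3)$, we also have $U\in L^2(0,t_0;L^\infty)$, and this contradicts Lemma \ref{cont}.

\textbf{Case 1.} $1<\eps\leq2$.

The scaling $\bu_\lambda=\lambda\bu(\lambda^2t,\lambda x)$ multiplies $\|r^{2\beta-1}u_0^\theta\|_\infty$ by $\lambda^{2-2\beta}$. So we may assume that this norm is at most $1$. If $\eps<2$, then (\ref{energy}) gives
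\begin{equation}\label{intN}
\int_0^{T^*}N\,dt\leq C\|\bu_0\|_2^2.
\end{equation}
If $\eps=2$, then $\|u^\theta(t)\|_4\leq\|u_0^\theta\|_4$ by (\ref{Lq}). Thus
$$
\Big|\int_{\R^3}U(u^\theta)^2\,dx\Big|\leq C\|\nabla\bb\|_2\|u_0^\theta\|_4^2,
$$
and (\ref{energy}) again gives $N\in L^1(0,T^*)$. The function $E$ is continuous on $[0,T^*)$, because $\bu\in C([0,T^*);H^2)$. By Lemma \ref{closed}, $E$ is bounded and $D$ is integrable on $(0,T^*)$. Hence $\Gamma\in L^2(0,T^*;H^1)$.

\textbf{Case 2.} $\eps>2$.

Now $2\beta<1$, and no derivative of $f$ is needed in the pair. Fix $t_0\in(0,T^*)$. By Lemma \ref{maxp}, $\|\Theta\|_3+\|\Theta\|_\infty\leq M$ on $[t_0,T^*)$ for some constant $M$. We write $f^2=\Theta\,r^{-2\beta}f$, and use (\ref{diss}) and Lemmas \ref{hardy} and \ref{BS}:
\begin{align*}
\frac12\frac d{dt}\|f\|_2^2+\|\nabla f\|_2^2&\leq2\|U\|_6\|\Theta\|_3\|r^{-2\beta}f\|_2\leq CM\|\Gamma\|_2\|f\|_{\dot H^{2\beta}},\\
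\frac12\frac d{dt}\|\Gamma\|_2^2+\|\nabla\Gamma\|_2^2&\leq\|f^2\|_2\|\partial_3\Gamma\|_2\leq CM\|f\|_{\dot H^{2\beta}}\|\nabla\Gamma\|_2.
\end{align*}
Since $\|f\|_{\dot H^{2\beta}}\leq\|f\|_2^{1-2\beta}\|\nabla f\|_2^{2\beta}$, Young's inequality gives
$$
\frac d{dt}\big(\|f\|_2^2+\|\Gamma\|_2^2\big)+\|\nabla f\|_2^2+\|\nabla\Gamma\|_2^2\leq C_M\big(\|f\|_2^2+\|\Gamma\|_2^2\big).
$$
By Gronwall's inequality, $\Gamma\in L^2(t_0,T^*;H^1)$.

In both cases we have a contradiction, so $T^*=\infty$. $\hfill\Box$

\vspace{0.5cm}
\noindent\textbf{Proof of Theorem \ref{thm2}.}

If $K=0$, then $f\equiv0$ by Lemma \ref{maxp}. In this case, we run the argument below with an arbitrary positive number in place of $K$, and let it tend to zero.

Let $K>0$, and choose $\lambda$ with $\lambda^{2-2\beta}K=1$. Then Lemma \ref{closed} and (\ref{intN}) apply to $\bu_\lambda$, with $T^*=\infty$. They give
$$
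E_\lambda(t)+\int_0^tD_\lambda\,d\tau\leq E_\lambda(0)+C\|\bu_\lambda(0)\|_2^2.
$$
The scaling multiplies $\|\Gamma\|_2^2$, $\|\Phi\|_2^2$ and $\|\bu\|_2^2$ by $\lambda^3$, $\lambda^{1+2\beta}$ and $\lambda^{-1}$, respectively. The time integrals of $\|\nabla\Gamma\|_2^2$ and $\|\nabla\Phi\|_2^2$ scale like the first two. Dividing by $\lambda^3$, and using $\lambda^{2\beta-2}=K$ and $\lambda^{-4}=K^{\frac2{1-\beta}}$, we obtain (\ref{unif}).

Finally, (\ref{ode}) and (\ref{intN}) show that $E_\lambda$ and the positive part of $\frac{d}{dt}E_\lambda$ are integrable on $(0,\infty)$. Therefore $E_\lambda(t)\to0$ as $t\to\infty$. $\hfill\Box$

\end{document}
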